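# Quasinormal mode shifts of rotating black holes in higher-derivative gravity, exactly in the spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an explicit formula for the first-order shifts of the gravitational quasinormal frequencies of Kerr black holes, valid for any subextremal spin, harmonic and overtone. It covers every correction polynomial in one chiral half of the Weyl tensor, plus its conjugate. This includes the whole six-derivative effective theory and two of the three eight-derivative combinations. The corrected Teukolsky equations decouple for these operators, so each shift is an integral of a Kerr Teukolsky function against a known weight. We also obtain an exact sum rule: through eight derivatives, every parity-violating shift is fixed by the parity-preserving polar–axial splittings and the Starobinsky–Teukolsky constant. Finally, the shifts are analytic in the spin.

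**Introduction:** The ringdown of a binary merger measures the quasinormal mode (QNM) frequencies of a rapidly rotating black hole (BH). Testing the effective field theory (EFT) of gravity with these measurements requires the frequency shifts at large spin.

Using modified Teukolsky equations [1–3], Cano, Fransen, Hertog and Maenaut [4] computed the shifts of two modes as series in the spin $\chi=a/M$, accurate up to $\chi\sim0.7$. This was extended to $l\le4$ and two overtones in [5]. Boyce and Santos [6] then computed the $(2,2,0)$ shifts numerically up to near extremality. Results at arbitrary spin also exist for one quartic theory in the eikonal limit [7], and for the corrected stationary metric [8,9]. At finite $l$, these QNM computations proceed mode by mode, inserting a reconstructed metric perturbation into the higher-derivative field equations.

In this Letter we solve the problem by quadratures for four of the five couplings considered in [4–6], and for infinitely many higher ones. The main results are the shift formulas (13) and (16) and the sum rule (18).

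We treat the two chiralities separately, as deformations of Plebański's theory of the type studied by Krasnov [10], whose spherical solutions were found in [11]. We borrow from general relativity (GR) the description of one-sided type D metrics by a single potential [12] and the complex geometry of Kerr [13]. The role of this geometry in decoupling and isospectrality was discussed in [14,15]. We set $G=c=1$.

**Effective field theory of gravity:** Through eight derivatives the Lagrangian is $(R+L)/16\pi$, where in the notation of [4]

$$L=\ell^4(\lambda_{\rm ev}\mathcal R^3+\lambda_{\rm odd}\tilde{\mathcal R}^3)+\ell^6(\epsilon_1\mathcal C^2+\epsilon_2\tilde{\mathcal C}^2+\epsilon_3\mathcal C\tilde{\mathcal C}).$$

Here $\mathcal R^3$ is the cubic Riemann invariant, $\mathcal C$ is the Kretschmann scalar, and a tilde dualizes one Riemann tensor. Let $W_\pm$ be the traceless $3\times3$ matrices by which the Weyl tensor acts on self-dual and anti-self-dual two-forms. Up to Ricci terms, which field redefinitions remove,

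$$L=\big[g_3\,{\rm tr}W_+^3+g_4({\rm tr}W_+^2)^2+{\rm c.c.}\big]+32\ell^6(\epsilon_1+\epsilon_2)\,{\rm tr}W_+^2\,{\rm tr}W_-^2, \tag{1}$$

with $g_3=8\ell^4(\lambda_{\rm ev}+i\lambda_{\rm odd})$ and $g_4=16\ell^6(\epsilon_1-\epsilon_2+i\epsilon_3)$ for a suitable orientation. We consider the general chiral term

$$L=g\,O+\bar g\,\bar O,\qquad O=({\rm tr}W_+^2)^p({\rm tr}W_+^3)^q,\qquad N=2p+3q\ge3 .$$

As in [1–6], we work to first order in the couplings. The shifts are the eigenvalues of the $2\times2$ matrix $\mathsf M$ of degenerate perturbation theory, which acts on the two polarizations of a Kerr QNM. This matrix is linear in $L$ and unchanged by local field redefinitions. We may therefore compute it for the complex Lagrangian $L=O$ and add the mirror image afterwards.

For $L=O$ we use the action

$$S=\frac1{8\pi}\int B^i\wedge F^i-\frac12\Big(\mathsf W^{ij}+\frac{\Lambda(\mathsf W)}3\delta^{ij}\Big)B^i\wedge B^j,\qquad \Lambda=-\frac12O(\mathsf W). \tag{2}$$

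The $B^i$ are two-forms, $F^i$ is the curvature of an $SO(3,\mathbb C)$ connection $A^i$, and $\mathsf W$ is symmetric and traceless. At $\Lambda=0$ this is Plebański's action for GR. All fields except the metric are auxiliary, and their equations give $\mathsf W=W_+$. To first order they are eliminated by inserting their unperturbed values, which gives $R-2\Lambda(W_+)=R+O$ (see also [10]).

**Rotating black holes:** We need the corrected background in a form adapted to (2). In Boyer–Lindquist coordinates, let

$$x=\cos\theta,\quad \zeta=r-iax,\quad \Sigma=r^2+a^2x^2,\quad \Delta=r^2-2Mr+a^2,\quad \rho^2=\Delta(1-x^2),\quad \mu=\frac M{\zeta^3},$$

and define $T^b=(T,X)$ by

$$dT=\frac{r^2+a^2}{\Delta}dr-ia\,dx,\qquad dX=\frac a\Delta dr-\frac{i\,dx}{1-x^2}.$$

We write $\partial_b=\partial/\partial T^b$. Set $z^b=(\tau,w)=(T-t,X-\phi)$ and $\bar z^b=(T+t,X+\phi)$, where the bar is a label and not complex conjugation. These coordinates split $d=\partial+\bar\partial$. The Kerr metric is $-g_{bc}\,dz^bd\bar z^c$, with $g_{bc}$ its $(t,\phi)$ block.

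We look for a solution with $\mathsf W=\hat\mu\,{\rm diag}(-1,-1,2)$. The matrix $\mathsf W+\Lambda/3$ then has a double eigenvalue $\nu$ and a simple eigenvalue $\nu_0=\nu+3\hat\mu$, both functions of $\hat\mu$. With $A^\pm=A^1\pm iA^2$ and a function $v(T,X)$, take

$$A^+=e^{v/2}dw,\qquad A^-=e^{v/2}d\bar w,\qquad iA^3=\tfrac12(\partial-\bar\partial)v, \tag{3}$$

and define

$$\beta=\tfrac12\partial_Tv,\qquad F_{bc}=\tfrac14\partial_b\partial_cv+\tfrac12e^v\delta_b^X\delta_c^X .$$

Appendix A shows that all field equations hold if $\nu$ is a function of $\beta$ and

$$\beta_\nu\equiv\frac{d\beta}{d\nu}=\frac{\beta\nu_0}{\nu(\nu_0-\nu)},\qquad \det F_{bc}=h\,\beta^2e^v,\qquad h=-\frac{\nu_0^2}{2\nu^2}\frac{d\nu}{d\nu_0}. \tag{4}$$

Kerr corresponds to $e^v=-\rho^2/\zeta^2$, $\beta=M/\zeta^2$, $F_{bc}=\mu g_{bc}$ and $\hat\mu=\mu$.

The correction is controlled by the function

$$\eta=\frac{\Lambda}{3\mu}=-6^{p+q-1}\mu^{N-1}\equiv\eta_0\,\zeta^{-j},\qquad j=3(N-1). \tag{5}$$

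Writing $\delta v=u=M\Phi/\zeta^2$, the linearization of (4) is

$$\partial_r\Big(\frac{\Delta}{\zeta^2}\partial_r\Phi\Big)+\partial_x\Big(\frac{1-x^2}{\zeta^2}\partial_x\Phi\Big)=6(N-2)\frac{\Sigma\,\eta}{\zeta^3}. \tag{6}$$

Appendix B gives the regular solution as an explicit Legendre series that converges geometrically for all $|\chi|<1$. It describes an asymptotically flat BH with the same surface gravity $\kappa$ and angular velocity $\Omega_H$ as the Kerr solution. By linearized uniqueness [16], it is the corrected BH with these parameters.

The corrected charges follow from the result of [17] that the first-order free energy at fixed $(\kappa,\Omega_H)$ is $\delta G=-\frac1{16\pi}\int O\,\Sigma\,dr\,dx\,d\phi$, evaluated on Kerr. This gives

$$\delta G=\frac{3M\eta_0\,{\rm Im}\,(r_++ia)^{j+1}}{2j(j+1)\,a\,(r_+^2+a^2)^j},\qquad \delta M=-2(N-2)\delta G,\qquad \delta J=-\frac{\partial\,\delta G}{\partial\Omega_H}\Big|_\kappa , \tag{7}$$

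where $r_+$ is the horizon radius.

**Corrected Teukolsky equations:** Now perturb this background arbitrarily. Since $\nu_0\ne\nu$, a gauge rotation keeps $\mathsf W$ block diagonal, so that

$$F^3=\nu_0B^3,\qquad F^+=\nu B^++\psi B^-,\qquad F^-=\nu B^-+\psi'B^+ .$$

In GR, $\psi$ and $\psi'$ are proportional to $\delta\Psi_0$ and $\delta\Psi_4$. Define $f$ by $\psi B^-=e^{-v/2}f\,d\bar\tau\wedge d\bar w$. We show in Appendix C that $f$ obeys the closed equation

$$\frac{\partial}{\partial\bar z^b}\Big(e^{-v}\beta_\nu F^{bc}\frac{\partial f}{\partial z^c}\Big)+e^{-v}\Big(\frac\beta\nu+\gamma\,\partial_t\Big)f=0,\qquad \gamma=-\frac{(p-3q)\eta}{2\mu}, \tag{8}$$

where $F^{bc}$ is the inverse of $F_{bc}$. No other component of the perturbation appears. The equation for $\psi'$ follows from the symmetry $(t,\phi)\to(-t,-\phi)$.

Take modes $e^{-i\omega t+im\phi}$, with upper signs for $\psi$ and lower signs for $\psi'$, and let

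$$\mathcal D=d\pm i(\omega\,dT-m\,dX)$$

act on functions of $(r,x)$. Then (8) is the Euler–Lagrange equation of

$$Q=\int dT\,dX\,e^{-v}\Big[-\tfrac14\beta_\nu F^{bc}\mathcal D_bf\,\mathcal D_cf+\Big(\frac\beta\nu\mp i\omega\gamma\Big)f^2\Big]. \tag{9}$$

On Kerr, up to a constant factor, this is

$$Q_0=\langle\mathcal Df\cdot\mathcal Df+6\mu f^2\rangle,\qquad \langle\,\cdot\,\rangle=\int dr\int_{-1}^1dx\,\frac{\Sigma\,\zeta^6}{\rho^4}\,(\,\cdot\,), \tag{10}$$

where the dot product uses the Kerr metric. The solutions are the usual radial and angular Teukolsky functions [18]:

$$f_+=\zeta^{-3}\Delta^2(1-x^2)R_{+2}S_{+2},\qquad f_-=\zeta^{-3}(1-x^2)R_{-2}S_{-2}. \tag{11}$$

**Quasinormal modes:** Let $\lambda$ be the $s=-2$ separation constant, equal to $(l-1)(l+2)$ at $a=0$. With $\varpi=a\omega(m-a\omega)$, the angular Starobinsky–Teukolsky constant $D$ is given by

$$D^2=\lambda^2(\lambda+2)^2+8\lambda(5\lambda+6)\varpi+96\lambda a^2\omega^2+144\varpi^2,\qquad K\equiv\frac{D}{12M\omega}.$$

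We consider any Kerr QNM satisfying three generic conditions:

- The frequency (at given $m$) and its angular eigenvalue are simple.
- The mode is not algebraically special, so $1+K^2\neq0$.
- ${\rm Re}\,\omega\notin\{0,m\Omega_H\}$.

The radial integral in (10) runs along a ray $r_++e^{i\vartheta}\mathbb R_+$ with $|\vartheta|<\pi/2$ and ${\rm Im}(\omega e^{i\vartheta})>0$, on which the mode decays exponentially. At $r_+$ we take the finite part, which exists because the exponent there is not real. This is the standard QNM bilinear form [2,19], and it allows integration by parts without boundary terms.

Appendix A gives, with a constant $c$,

$$\frac\beta\nu=\frac{c}{\sqrt\beta}\Big(1+\frac{\eta}{2(N-1)}\Big),\qquad \beta_\nu=\frac{2c}{3\sqrt\beta}\Big(1+\frac{N\eta}{2(N-1)}\Big). \tag{12}$$

We insert this and $\delta v=u$ into (9). Since $Q_0$ vanishes and is stationary on $f_\pm$, the eigenvalues of the two decoupled equations move by $\sigma_\pm=-\delta Q/\partial_\omega Q_0$. With $\mathcal D^bf=dT^b\cdot\mathcal Df$, this is

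$$\boxed{\ \sigma_\pm=\pm\frac i2\,\frac{\langle\mathcal V_\pm\rangle}{\langle f_\pm\,\mathcal D^Tf_\pm\rangle}\ } \tag{13}$$

where

$$\begin{aligned}\mathcal V_\pm={}&\Big(\frac{N\eta}{2(N-1)}-U\Big)\mathcal Df_\pm\!\cdot\mathcal Df_\pm+\Big[\frac{3\mu\eta}{N-1}-6\mu U\mp\frac{3i\omega(p-3q)\eta}{\zeta}\Big]f_\pm^2\\&+\frac{\partial_b\partial_cu}{4\mu}\,\mathcal D^bf_\pm\,\mathcal D^cf_\pm-\frac{\rho^2u}{2\mu\zeta^2}(\mathcal D^Xf_\pm)^2,\qquad U=u+\frac{\zeta^2\partial_Tu}{4M}.\end{aligned}$$

The denominator in (13) is nonzero because $\omega$ is simple. The formula compares BHs of equal $(\kappa,\Omega_H)$. To compare at equal $(M,J)$, as in [4], subtract $\delta M\,\partial_M\omega+\delta J\,\partial_J\omega$ from both $\sigma_\pm$, using (7).

To obtain the physical spectrum we use one published fact about perturbations in GR [20,3]. The two polarizations have a basis $e_1,e_2$, exchanged by parity, in which the amplitudes of $\delta\Psi_0$ and $\delta\Psi_4$ are the covectors

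$$a_0\propto(0,1),\qquad a_4\propto(1,-iK). \tag{14}$$

Here $e_1$ is the complex radiation-gauge metric generated by a single Hertz potential, and $e_1\pm e_2$ are the polar and axial modes. In the notation of [4], $a_4(e_1+q_{-2}e_2)$ is proportional to $P_{-2}$ at $C_{-2}=0$.

Let $\mathsf M_O$ be the mixing matrix for $L=O$. For each polarization $e$, the corrected solution is $e^{-i\omega t}(e-it\,\mathsf M_Oe+e')$, where $e'$ is of first order and independent of $t$. We insert its variable $f$ into (8) and pair the result with $f_+$. The term containing $e'$ drops out, leaving

$$a_0(\mathsf M_Oe)\,\partial_\omega Q_0+a_0(e)\,\delta Q=0 .$$

Thus $a_0\mathsf M_O=\sigma_+a_0$, and in the same way $a_4\mathsf M_O=\sigma_-a_4$. By (14) these relations determine $\mathsf M_O$, and parity gives $\mathsf M_{\bar O}$:

$$\mathsf M_O=\begin{pmatrix}\sigma_-&iK(\sigma_+-\sigma_-)\\0&\sigma_+\end{pmatrix},\qquad \mathsf M_{\bar O}=\begin{pmatrix}\sigma_+&0\\iK(\sigma_+-\sigma_-)&\sigma_-\end{pmatrix}. \tag{15}$$

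The physical shifts are the eigenvalues of $g\mathsf M_O+\bar g\mathsf M_{\bar O}$:

$$\boxed{\ \delta\omega^\pm=({\rm Re}\,g)(\sigma_++\sigma_-)\pm i(\sigma_+-\sigma_-)\sqrt{K^2|g|^2+({\rm Im}\,g)^2}\ } \tag{16}$$

For real $g$ we take the root to be $Kg$, and $\pm$ labels polar and axial modes. Six-derivative gravity is the case $(p,q,g)=(0,1,g_3)$, and the chiral quartic term is $(2,0,g_4)$. When several operators are present, their matrices add.

**Computation of quasinormal mode frequencies:** Three consequences follow without evaluating any integral.

First, for imaginary $g$ the mixing matrix is proportional to $\left(\begin{smallmatrix}-1&iK\\-iK&1\end{smallmatrix}\right)$. Its eigenvectors are $e_1+q_{-2}e_2$ with

$$q_{-2}=\frac{iK}{1\pm\sqrt{1+K^2}}, \tag{17}$$

whatever the operator $O$. This universality was noticed within the spin expansion in [4,5], without an explanation. It holds at every spin because $\delta\Psi_0$ and $\delta\Psi_4$ decouple in each chiral theory.

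Second, real and imaginary $g$ probe the same difference $\sigma_+-\sigma_-$. Let $\delta\omega_{\rm ev},\delta\omega_{\rm odd},\delta\omega_{1,2,3}$ be the shifts of $M\omega$ per unit $\ell^4\lambda_{\rm ev,odd}/M^4$ and $\ell^6\epsilon_{1,2,3}/M^6$, as in [4]. The mixed term in (1) cancels for $\epsilon_1=-\epsilon_2$, so (16) gives

$$\boxed{\begin{aligned}\delta\omega_{\rm odd}&=\pm\frac{\delta\omega_{\rm ev}^+-\delta\omega_{\rm ev}^-}{2}\sqrt{1+\frac{144M^2\omega^2}{D^2}},\\ \delta\omega_3&=\pm\frac{\delta\omega_1^+-\delta\omega_1^--\delta\omega_2^++\delta\omega_2^-}{4}\sqrt{1+\frac{144M^2\omega^2}{D^2}}.\end{aligned}} \tag{18}$$

The table compares (18), evaluated by hand on the parity-preserving $(2,2,0)$ entries of [4], with the parity-violating entries computed separately there. We used $M\omega=0.3737-0.0890i$ at $\chi=0$, and $M\omega=0.5326-0.0808i$, $\lambda=1.548+0.367i$ at $\chi=0.7$ [21].

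| $\chi$ | Shift | Square root in (18) | Eq. (18) | Ref. [4] |
|---|---|---|---|---|
| 0 | $\delta\omega_{\rm odd}$ | $1.016-0.008i$ | $0.197-0.151i$ | $0.197-0.151i$ |
| 0 | $\delta\omega_3$ | $1.016-0.008i$ | $0.074+0.136i$ | $0.074+0.136i$ |
| 0.7 | $\delta\omega_{\rm odd}$ | $1.087-0.041i$ | $-0.229+0.305i$ | $-0.228+0.306i$ |
| 0.7 | $\delta\omega_3$ | $1.087-0.041i$ | $0.346-0.209i$ | $0.345-0.209i$ |

Appendix D tests the decoupled equation itself. In the static limit it gives $\delta\omega^-_{\rm ev}=0.246-0.132i$, which is the value in [4].

Third, $\sigma_\pm$ are real-analytic in $\chi$ wherever our three conditions hold. Indeed, by simplicity, $\omega$ and $f_\pm$ extend holomorphically to nearby complex $a$. So does $\Phi$, by Appendix B. If the ray is held fixed in $\xi=(r-M)/\sqrt{M^2-a^2}$, the integrals (13) converge locally uniformly in $a$ and are therefore holomorphic.

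Ref. [6] found that the small-spin results fail above $\chi\approx0.68$ and suggested that the series is only asymptotic. For the operators treated here it has a nonzero radius of convergence, although we do not determine that radius.

**Discussion:** We have expressed the QNM shifts produced by chiral curvature operators as explicit integrals, with no expansion in the spin or in $1/l$. This covers the entire leading correction to vacuum GR and every parity-violating correction through eight derivatives. The sum rule (18) makes separate parity-violating computations unnecessary. It also gives an exact test of numerical results at high spin, where independent checks are scarce.

Our method does not apply to the mixed operator in (1), with coefficient $\epsilon_1+\epsilon_2$. Its contribution must still be taken from [4–7] and added to the mixing matrix. We have not evaluated (13) numerically for rotating BHs. The results are of first order in the couplings at fixed $|\chi|<1$. Since the integrand is explicit, (13) is a natural starting point for studying the approach to extremality and the logarithmic oscillations reported in [6].

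## Appendix

### A. The background equations

Varying (2) gives

$$F^i=\big(\mathsf W^{ij}+\tfrac13\Lambda\delta^{ij}\big)B^j,\qquad d_AB^i=0,\qquad B^i\wedge B^j=\tfrac13(\delta^{ij}-\Lambda^{ij})\,B^k\wedge B^k, \tag{A1}$$

where $\Lambda^{ij}$ is the traceless gradient of $\Lambda$. Let $\nabla=d+iA^3$ on forms carrying the index $+$. The middle equation reads

$$\nabla B^+=iA^+\wedge B^3,\qquad dB^3+\tfrac i2(A^+\wedge B^--A^-\wedge B^+)=0, \tag{A2}$$

together with the analogous equation for $B^-$. The Bianchi identities are (A2) with $B$ replaced by $F$.

For the ansatz (3),

$$F^+=\beta e^{v/2}d\tau\wedge dw,\qquad F^-=\beta e^{v/2}d\bar\tau\wedge d\bar w,\qquad F^3=iF_{bc}\,dz^b\wedge d\bar z^c .$$

We define $B^\pm=F^\pm/\nu$ and $B^3=F^3/\nu_0$, and check the remaining equations.

1. We have $iA^+\wedge F^3=\nabla F^+=d\ln\beta\wedge F^+$. The equations for $B^\pm$ therefore hold if $(1/\nu-1/\nu_0)\,d\ln\beta=d\nu/\nu^2$. This is the first relation in (4).

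2. The only nontrivial algebraic constraint is $B^+\wedge B^-=-(d\nu_0/d\nu)B^3\wedge B^3$. The ratio of $F^+\wedge F^-$ to $F^3\wedge F^3$ is $\beta^2e^v/(2\det F)$, so this is the second relation in (4).

3. By the Bianchi identity, the equation for $B^3$ is $(1/\nu_0-1/\nu)\,dF^3=d\nu_0\wedge F^3/\nu_0^2$. Direct computation gives $dF^3=i\beta e^v\,dT\wedge dw\wedge d\bar w$ and $d\beta\wedge F^3=2i\det F\,dT\wedge dw\wedge d\bar w$. Hence $dF^3=d\ln\beta\wedge F^3/(2h)$, and the equation follows from step 1.

To check the Kerr values, use

$$\Sigma\,\partial_T=\Delta\partial_r-ia(1-x^2)\partial_x,\qquad \Sigma\,\partial_X=-(1-x^2)\big[a\Delta\partial_r-i(r^2+a^2)\partial_x\big].$$

For $e^v=-\rho^2/\zeta^2$ one finds

$$\partial_Tv=\frac{2M}{\zeta^2},\qquad \partial_Xv=-\frac{2(a+irx)}{\zeta}-\frac{2Ma(1-x^2)}{\zeta^2}.$$

One more derivative gives $F_{bc}=\mu g_{bc}$. Since $\det g_{bc}=-\rho^2$, (4) holds with $h=1$, and the $B^i$ are the self-dual two-forms of Kerr.

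At first order, $\nu_0=\hat\mu(2+\eta)$ and $\nu=-\hat\mu(1-\eta)$, with $\eta\propto\hat\mu^{N-1}$. Thus $h=1-\frac32(N-2)\eta$. The first relation in (4) is equivalent to $d\ln(\beta/\nu)=d\nu/(3\hat\mu)$, which integrates to

$$\frac\beta\nu\propto\hat\mu^{-1/3}\Big(1+\frac{N\eta}{3(N-1)}\Big).$$

Eliminating $\hat\mu$ in favor of $\beta$ gives (12).

Finally, we linearize $\ln\det F=v+2\ln\beta+\ln h$ with $u=\beta\Phi$. Terms with undifferentiated $\Phi$ cancel, because a constant $\Phi$ is a translation of $T$. First derivatives cancel because $\partial_b\beta=2F_{bT}$. What remains is

$$\tfrac14\zeta\,g^{bc}\partial_b\partial_c\Phi=-\tfrac32(N-2)\eta .$$

The operator on the left of (6) annihilates $1$, $T$ and $X$, and $dT^b\cdot dT^c=-g^{bc}$. It therefore equals $-\Sigma\zeta^{-2}g^{bc}\partial_b\partial_c$, which proves (6).

### B. The function $\Phi$

Let $y=iax$ and set

$$\Phi=\zeta H_{ry}+H_r-H_y, \tag{B1}$$

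where subscripts $r,x,y$ denote derivatives. Then $\Phi_r=\zeta^2\partial_y(H_{rr}/\zeta)$ and $\Phi_y=\zeta^2\partial_r(H_{yy}/\zeta)$. The left side of (6) becomes $\partial_r\partial_y(s/\zeta)$, where $s=\Delta H_{rr}+(1-x^2)H_{xx}$. Hence (6) holds if

$$s=\zeta\big[c_0+c_1y-C(r+y)\zeta^{-j}\big],\qquad C=\frac{6(N-2)\eta_0}{j(j+1)}.$$

We fix $c_0$ and $c_1$ by $s(r_+,x=\pm1)=0$. In particular,

$$c_1=\frac{C\,{\rm Im}\,(r_++ia)^{j+1}}{a\,(r_+^2+a^2)^j}.$$

Let $\pi_{-1}=1$ and $\pi_k=\int_1^xP_k$ for $k\ge0$, so that $(1-x^2)\pi_k''=-k(k+1)\pi_k$. Expand $H=\sum H_k(r)\pi_k$ and $s=\sum s_k(r)\pi_k$, where

$$s_{-1}=s(r,1),\qquad s_k=\big(k+\tfrac12\big)\int_{-1}^1P_k\,\partial_xs\,dx .$$

For $k=-1,0$ we integrate $H_k''=s_k/\Delta$ twice from $r_+$. The result is regular by our choice of $c_0,c_1$. For $k\ge1$ the regular solution is

$$H_k=\frac{\Delta G_k'-s_k}{k(k+1)},\qquad G_k=-\int_1^\infty P_k(\xi_<)\,Q_k(\xi_>)\,s_k'\big(r(\tilde\xi)\big)\,d\tilde\xi . \tag{B2}$$

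Here primes denote $d/dr$, $P_k$ and $Q_k$ are Legendre functions, and $\xi_<,\xi_>$ are $\xi,\tilde\xi$ in their order along the ray from $1$ through $\xi$. Indeed, $(\Delta G_k')'-k(k+1)G_k=s_k'$, so $H_k'=G_k$.

*Convergence.* Let ${\rm Re}\,r\ge r_+$. Since $r_+>|a|$, we have $|\zeta|\ge{\rm const}\,|r|$ for $x$ in the ellipse with foci $\pm1$ and semiminor axis $1$. For $k\ge1$ this gives $s_k'=O\big((1+\sqrt2)^{-k}|r|^{1-j}\big)$, up to a power of $k$.

The quantity $\varrho=|\xi+\sqrt{\xi^2-1}|$ increases along the ray. The Laplace and Heine integrals give $|P_k|\le\varrho^k$ and $|Q_k|\le\varrho^{-k}b(\xi)$, where $b$ is independent of $k$, logarithmic at $\xi=1$, and $O(1/|\xi|)$ at infinity. The series therefore converges geometrically, and $\sum_{k\geq1} G_kP_k=O(r^{-2})$.

This last sum solves a Poisson equation with analytic source on $\mathbb H^2\times S^2$, where $\xi=1$ is the origin of $\mathbb H^2$. By elliptic regularity it is analytic at the horizon and on the axis, and hence so is $\Phi$.

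The same bounds hold on a fixed ray for $a$ in a complex neighborhood of any subextremal value. The point $a=0$ is regular, because $s_k=O(a)$ for $k\ge0$ compensates the factor $1/a$ in $\partial_y$.

*Boundary conditions.* The deformation multiplies $A^\pm$ by $1+u/2$ and adds $\frac12(\partial-\bar\partial)u$ to $iA^3$. The splitting of $d$ is defined by the principal null directions of Kerr, so these changes are smooth on the horizon and the axis. The Killing fields are unchanged, and hence so are $\kappa$ and $\Omega_H$.

At large $r$, the polynomial part of $s$ contributes $c_1T$ to $\Phi$, and the rest contributes a constant plus $O(1/r)$. The constant translates $T$. The term $c_1T$ rescales $T$ by $1+c_1/2$, which turns $v$ into the Kerr potential of mass $M(1-c_1/2)$. We fix the integration constant in $\nu(\beta)$ to match this mass. The metric is then asymptotically flat, with $\partial_t$ unit normalized. The resulting $\delta M=-Mc_1/2$ agrees with the thermodynamic value (7) at every spin.

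### C. The decoupled equation

We drop terms quadratic in the perturbation. We have ${\rm tr}\mathsf W^2=6\hat\mu^2+2\psi\psi'$ and ${\rm tr}\mathsf W^3=6\hat\mu^3-6\hat\mu\psi\psi'$. The constraint in (A1) then gives

$$B^3\wedge B^\pm=0,\qquad B^+\wedge B^+=2\gamma\psi\,B^+\wedge B^-,$$

where, to first order in the coupling, $\gamma=-\frac12\partial\Lambda/\partial(\psi\psi')$. This is the value in (8).

Put $\hat\psi=\psi B^-$ and $\Theta=B^+-\gamma\hat\psi$. Then $\Theta\wedge\Theta=0=\Theta\wedge B^3$. So $\Theta$ is a product of two one-forms, and the ideal $\mathcal I$ that they generate contains $B^3$. On the background, $\mathcal I$ is generated by $d\tau,dw$, with $A^+\in\mathcal I$ and $\nabla\Theta\in\mathcal I^2$. We can thus define two $(0,1)$-forms $\mathsf s,\mathsf n$, linear in the perturbation, by

$$A^+=\mathsf s\mod\mathcal I,\qquad \nabla\Theta=\mathsf n\wedge B^3\mod\mathcal I^2 .$$

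On such quantities $\nabla$ may be replaced by its background value. Its $(1,0)$ and $(0,1)$ parts are $\nabla'=e^{-v/2}\partial\,e^{v/2}$ and $\nabla''=e^{v/2}\bar\partial\,e^{-v/2}$.

We have $F^+=\nabla A^+=\nu\Theta+(1+\nu\gamma)\hat\psi$. Modulo $\mathcal I^2$, the first equation in (A2) and its Bianchi counterpart are

$$\begin{aligned}i\,\mathsf s\wedge B^3&=\mathsf n\wedge B^3+\nabla'(\gamma\hat\psi),\\ i\nu_0\,\mathsf s\wedge B^3&=\nu\,\mathsf n\wedge B^3+\nabla'\big[(1+\nu\gamma)\hat\psi\big].\end{aligned} \tag{C1}$$

Next we differentiate $(A^+-\mathsf s)\wedge\Theta=0$ and use the background identity $iA^+\wedge B^3=d\nu\wedge\Theta/(3\hat\mu)$. This gives

$$\nabla''\mathsf s-\frac{i}{3\hat\mu}\,\bar\partial\nu\wedge\mathsf n=(1+\nu\gamma)\hat\psi. \tag{C2}$$

Equations (C1) and (C2) form a closed system. Define components by $\mathsf s\wedge d\bar z^b=\mathsf s^b\,d\bar\tau\wedge d\bar w$, and likewise for $\mathsf n$. Then (C1) is solved by

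$$\mathsf s^b=\frac{\nu_0}{3\hat\mu}e^{-v/2}F^{bc}\big(\partial_{z^c}f+\gamma f\,\partial_{z^c}\nu\big),\qquad \mathsf n^b=i\mathsf s^b-i\nu_0e^{-v/2}F^{bc}\partial_{z^c}(\gamma f),$$

and (C2) reads

$$-e^{v/2}\partial_{\bar z^b}\big(e^{-v/2}\mathsf s^b\big)+\frac{i}{3\hat\mu}\mathsf n^b\partial_{\bar z^b}\nu=(1+\nu\gamma)e^{-v/2}f .$$

We multiply by $-(\beta/\nu)e^{-v/2}$ and use $d\ln(\beta/\nu)=d\nu/(3\hat\mu)$. The terms without $\gamma$ are those of (8). Since $\partial_{z^b}\beta=\partial_{\bar z^b}\beta=F_{bT}$, the terms with $\gamma$ are

$$\partial_{\bar\tau}(e^{-v}\gamma f)-e^{-v}\partial_\tau(\gamma f)+\beta\gamma e^{-v}f=e^{-v}\gamma\,\partial_tf .$$

This proves (8).

On Kerr, we substitute $f=\zeta^{-3}Y$ in (10) and integrate by parts:

$$Q_0=\int\frac{dr\,dx}{\rho^4}\Big[\Delta(\mathcal D_rY)^2+(1-x^2)(\mathcal D_xY)^2\mp6i\omega(r+iax)Y^2\Big],$$

$$\mathcal D_r=\partial_r\pm i\frac{(r^2+a^2)\omega-am}{\Delta},\qquad \mathcal D_x=\partial_x\pm\Big(a\omega-\frac m{1-x^2}\Big).$$

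The Euler–Lagrange equation separates into the radial and angular Teukolsky equations, which gives (11).

### D. Static limit

This check is not needed for the derivation. Take the cubic theory with $a=0$ and $2M=1$, and write $z=1/r$, $\varphi=1-z$ and $\mathsf L=l(l+1)$.

Define $r$ by $e^v=-\varphi\sin^2\theta$. At fixed mass, (4) integrates to $\beta=\frac12z^2(1-\eta/2)$ and $dT=(1+\eta/2)\,dr/\varphi$. After integration by parts, the variation of (9) is equivalent to adding

$$\delta W_\pm=\eta_0\Big[-\omega^2z^6\pm i\omega z^7(1+27\varphi)+\varphi z^8\big(30-\tfrac32\mathsf L-24z\big)\Big]$$

to the potential of the Teukolsky equation in Schrödinger form.

Chandrasekhar's transformation [22] expresses the radial factor of $Y$ as

$$r^3\big[VZ+(2z-3z^2\mp2i\omega)(\partial_{r_*}\mp i\omega)Z\big],$$

where $Z$ is the Regge–Wheeler function and $V=\varphi z^2(\mathsf L-3z)$ is its potential. Integrating by parts again, the axial shift (16), per unit $\ell^4\lambda_{\rm ev}/M^4$, is the one produced by

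$$\delta V=-\tfrac18\Big\{\varphi z^7\big[-120(\mathsf L-6)+(147\mathsf L-2292)z+1620z^2\big]-\omega^2z^5(2z+120\varphi)\Big\}.$$

Let $\mathsf e_k$ be the shift due to $\delta V=\varphi z^k$. For the fundamental $l=2$ mode, $\omega=0.74734-0.17792i$. The table of [23] and the recurrence of [24] give

$$\begin{aligned}\mathsf e_5&=0.02404+0.00273i,& \mathsf e_8&=0.007953+0.006537i,\\ \mathsf e_9&=0.005505+0.006653i,& \textstyle\sum_{k=0}^5\mathsf e_k&=0.6229+0.1070i.\end{aligned}$$

A constant $\delta V=1$ shifts $\omega$ by $1/(2\omega)$, and $z^6=1-\varphi\sum_{k=0}^5z^k$. Therefore

$$\delta\omega_{\rm ev}^-=-\frac1{16}\Big[1620\,\mathsf e_9-1410\,\mathsf e_8-120\,\omega^2\mathsf e_5-\omega+2\omega^2\sum_{k=0}^5\mathsf e_k\Big]=0.246-0.132i .$$
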